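\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\Oph}{\operatorname{Op}_\hbar}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ml}{\mathcal}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bF}{\mathbf{F}}


\begin{document}

\title[The Loschmidt echo on flat tori via the Dyson series]{The Quantum Loschmidt echo on flat tori via the Dyson series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivi\`ere and Uebersch\"ar computed the semiclassical limit of the Quantum Loschmidt Echo on the $2$-torus at the critical time scale, in terms of two-microlocal measures of the initial data. We give a short and elementary proof of their formula. The overlap of the two evolved states is expanded in a series indexed by finite sequences of Fourier modes of the perturbation, and the limit of each term is read off from the Riemann--Lebesgue lemma. The argument uses neither pseudodifferential calculus nor propagation of measures, and it needs no upper bound on the frequencies of the initial data.
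\end{abstract}

\maketitle

\section{Introduction}

Consider the flat torus $\IT^2=\IR^2/\IZ^2$, a potential $V\in\ml{C}^\infty(\IT^2,\IR)$ and a sequence $(\psi_\hbar)_{\hbar\to0^+}$ of unit vectors in $L^2(\IT^2)$. We let $\psi_\hbar$ evolve in two ways, first freely,
\begin{equation}\label{e:free}
i\hbar\partial_tu_\hbar=-\frac{\hbar^2}{2}\Delta u_\hbar,\qquad u_\hbar(0)=\psi_\hbar,
\end{equation}
and then under a perturbation of size $\eps_\hbar>0$,
\begin{equation}\label{e:perturbed}
i\hbar\partial_tu^\eps_\hbar=-\frac{\hbar^2}{2}\Delta u^\eps_\hbar+\eps_\hbar Vu^\eps_\hbar,\qquad u^\eps_\hbar(0)=\psi_\hbar.
\end{equation}
The \emph{Quantum Loschmidt Echo} is the number $|\la u_\hbar^\eps(t),u_\hbar(t)\ra|^2$. It goes back to the work of Peres on the stability of quantum motion~\cite{Pe84}, and the physics literature about it is surveyed in~\cite{GPSZ06}. By Duhamel's formula, the echo stays close to $1$ as long as $t$ is small compared with the critical time
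$$\tau_\hbar^c:=\frac{\hbar}{\eps_\hbar}.$$
We are interested in times of order $\tau_\hbar^c$ when\footnote{The notation $a_\hbar\ll b_\hbar$ stands for $a_\hbar/b_\hbar\to0$ as $\hbar\to0^+$.}
\begin{equation}\label{e:size}
\hbar^2\ll\eps_\hbar\ll\hbar.
\end{equation}

In this regime, the limit of the echo was determined by Rivi\`ere and Uebersch\"ar~\cite{RU19}. Their proof, which is the only one we know of, adapts the two-microlocal analysis of the Schr\"odinger flow due to Maci\`a, Anantharaman and Fermanian-Kammerer~\cite{Ma10, AM14, AFM15}. For rigorous results on the echo in other geometries, see~\cite{CoRo07} in the Euclidean case and~\cite{MaRi16} in the Zoll case. The purpose of this article is to show that the theorem of~\cite{RU19} follows from the Dyson series, the Riemann--Lebesgue lemma and dominated convergence.

\section{Main result}\label{s:main}

We begin with the hypotheses and the notation of~\cite{RU19}. The initial data are assumed to carry no mass at low frequencies:
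\begin{equation}\label{e:low}
\lim_{r\to0^+}\limsup_{\hbar\to0^+}\left\|\mathbf{1}_{[0,r]}(-\hbar^2\Delta)\psi_\hbar\right\|_{L^2}=0.
\end{equation}
Write $e_k(x):=e^{2i\pi k\cdot x}$ for $k\in\IZ^2$. Let $\ml{L}_1$ be the set of primitive rank one sublattices of $\IZ^2$, that is, of the sets $\IR k\cap\IZ^2$ with $k\in\IZ^2\setminus\{0\}$. Each nonzero $k$ lies in exactly one of them. For $\Lambda\in\ml{L}_1$, choose a generator $\vec v_\Lambda$ and put
$$w_\Lambda:=\frac{\vec v_\Lambda}{\|\vec v_\Lambda\|},\qquad H_\Lambda(\xi):=w_\Lambda\cdot\xi\quad(\xi\in\IR^2).$$
We denote by $\ml{I}_\Lambda$ the average, in the variable $x$, along the closed geodesics orthogonal to $\Lambda$. On Fourier series, it acts by
$$\ml{I}_\Lambda\Big(\sum_{k\in\IZ^2}\widehat a_ke_k\Big)=\sum_{k\in\Lambda}\widehat a_ke_k.$$
Finally, $\Oph$ is the standard quantization, given by $\Oph(b)e_m=b(x,2\pi\hbar m)e_m$.

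We say that $(\psi_\hbar)$ \emph{generates} the family $(\bF^0_\Lambda)_{\Lambda\in\ml{L}_1}$ of finite positive measures on $\IT^2\times\IR$ if, for all $\Lambda\in\ml{L}_1$ and $a\in\ml{C}^\infty_c(\IT^2\times\IR)$,
\begin{equation}\label{e:measures}
\la\bF_{\Lambda,\hbar},a\ra:=\left\la\psi_\hbar,\Oph\left(\ml{I}_\Lambda(a)\Big(x,\frac{\hbar H_\Lambda(\xi)}{\eps_\hbar}\Big)\right)\psi_\hbar\right\ra
\xrightarrow[\hbar\to0^+]{}\la\bF^0_\Lambda,a\ra.
\end{equation}
This can always be arranged by passing to a subsequence -- see appendix~\ref{a:measures}. The statement to be proved is the following.

\begin{theo}[Rivi\`ere--Uebersch\"ar]\label{t:main}
Assume~\eqref{e:size}. Let $(\psi_\hbar)_{\hbar\to0^+}$ be a normalized sequence which satisfies~\eqref{e:low} and generates $(\bF^0_\Lambda)_{\Lambda\in\ml{L}_1}$. Then $\sum_{\Lambda}\la\bF_\Lambda^0,1\ra\leq1$ and, for every $t\in\IR$,
\begin{equation}\label{e:main}
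\begin{split}
\lim_{\hbar\to0^+}\la u^\eps_\hbar(t\tau^c_\hbar),u_\hbar(t\tau^c_\hbar)\ra
={}&e^{it\int_{\IT^2}V}\Big(1-\sum_{\Lambda\in\ml{L}_1}\la\bF^0_\Lambda,1\ra\Big)\\
&+\sum_{\Lambda\in\ml{L}_1}\int_{\IT^2\times\IR}e^{i\int_0^t\ml{I}_\Lambda(V)(x+s\eta w_\Lambda)ds}\,\bF^0_\Lambda(dx,d\eta).
\end{split}
\end{equation}
\end{theo}

This is~\cite[Th.~2.1]{RU19} with one hypothesis removed: it is also assumed there that no mass escapes to frequencies much larger than $\hbar^{-1}$. The formula extends to continuous potentials as well -- see Remark~\ref{r:continuous}.

The proof in~\cite[Sect.~4--6]{RU19} attaches time-dependent complex measures on $T^*\IT^2$ to the pair $(u^\eps_\hbar,u_\hbar)$. These are shown to be invariant under the geodesic flow, decomposed according to rational directions, and microlocalized a second time near each direction. The resulting objects have a part at infinity, treated by a commutator argument, and a finite part, which solves a transport equation. None of these steps occurs below, nor do the Calder\'on--Vaillancourt theorem and the composition formula on which they rest. We write the overlap as a series which is dominated uniformly in $\hbar$, with one term for each finite sequence of Fourier modes of $V$. If the modes are not collinear, the term tends to $0$. If they all lie in some $\Lambda$, its limit is given by~\eqref{e:measures}, and these limits add up to the exponential in~\eqref{e:main}.

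The ingredients are classical. Expanding the echo in a Dyson series~\cite{Dy49} is standard in physics -- see~\cite[Sect.~2]{PSZ03} and~\cite{GPSZ06}. The exponential of the perturbation integrated along free trajectories is known there as the dephasing representation~\cite{Va06}, and it is obtained for $\eps_\hbar\geq\hbar$ in~\cite[App.~A]{RU19}. The rescaled Planck constant $\hbar^2/\eps_\hbar$ that we use appears in~\cite[Sect.~5]{RU19}. On tori, Maci\`a~\cite{Ma10} analyzed the free flow by sorting Fourier modes according to their direction, and Burq~\cite{Bu13} used Duhamel's formula to pass from the free equation to perturbed ones. The separation of distinct resonant directions at high energy is also familiar from the theory of periodic Schr\"odinger operators~\cite{FKT91}. What we add is the observation that the limit can be taken term by term, and that the time integrals in the Dyson series then perform the localization near rational directions.

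\subsection*{Organization of the article}
Section~\ref{s:setup} records three consequences of the hypotheses on the initial data, and section~\ref{s:proof} proves the theorem. Appendix~\ref{a:measures}, which is not needed for the proof, explains why~\eqref{e:measures} holds along a subsequence. Throughout, $\la u,v\ra=\int_{\IT^2}\overline uv\,dx$, and $\ml{C}_0$ denotes the continuous functions tending to $0$ at infinity.

\section{Fourier multipliers and the initial data}\label{s:setup}

Set
$$\delta=\delta_\hbar:=\frac{\hbar^2}{\eps_\hbar}=\hbar\tau_\hbar^c,$$
so that~\eqref{e:size} means $\delta\to0$ and $\tau^c_\hbar\to+\infty$. For a bounded function $g$ on $\IR^2$, the Fourier multiplier $g(\delta D)$ is defined by $g(\delta D)e_m=g(2\pi\delta m)e_m$. Its norm on $L^2(\IT^2)$ is at most $\|g\|_\infty$. Functions of $x$ are identified with multiplication operators.

\begin{lemm}\label{l:data}
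Under the hypotheses of Theorem~\ref{t:main}, the following hold as $\hbar\to0^+$.
\begin{enumerate}
\item If $g\in\ml{C}_0(\IR^2)$, then $\|g(\delta D)\psi_\hbar\|\to0$.
\item If $\Lambda\in\ml{L}_1$, $k\in\Lambda$ and $f\in\ml{C}_0(\IR)$, then
$$\la\psi_\hbar,e_k\,(f\circ H_\Lambda)(\delta D)\psi_\hbar\ra\longrightarrow\int_{\IT^2\times\IR}e_k(x)f(\eta)\,\bF^0_\Lambda(dx,d\eta).$$
\item One has $\sum_{\Lambda\in\ml{L}_1}\la\bF^0_\Lambda,1\ra\leq1$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $\|2\pi\hbar m\|^2>r$, then $\|2\pi\delta m\|>\sqrt r\,\tau_\hbar^c$. Hence, for every $r>0$,
$$\|g(\delta D)\psi_\hbar\|\leq\|g\|_\infty\left\|\mathbf{1}_{[0,r]}(-\hbar^2\Delta)\psi_\hbar\right\|+\sup_{\|\xi\|>\sqrt r\,\tau^c_\hbar}|g(\xi)|.$$
Let $\hbar\to0^+$, then $r\to0^+$, and use~\eqref{e:low}.

(2) For $f\in\ml{C}^\infty_c(\IR)$, this is~\eqref{e:measures} with $a(x,\eta)=e_k(x)f(\eta)$. Both sides are linear in $f$ and bounded by $C\|f\|_\infty$ uniformly in $\hbar$, so the general case follows by density.

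(3) Take a finite set $\ml{A}\subset\ml{L}_1$ and $\chi\in\ml{C}_c(\IR,[0,1])$, and let $G:=\sum_{\Lambda\in\ml{A}}\chi\circ H_\Lambda$. The terms of this sum are supported in pairwise nonparallel strips, and two such strips have a bounded intersection. Thus $g:=\max(G-1,0)$ is continuous with compact support. Since $G\leq1+g$, parts (2) and (1) give
$$\sum_{\Lambda\in\ml{A}}\la\bF^0_\Lambda,\chi\ra=\lim_{\hbar\to0^+}\la\psi_\hbar,G(\delta D)\psi_\hbar\ra\leq1+\lim_{\hbar\to0^+}\|g(\delta D)\psi_\hbar\|=1.$$
Now let $\chi$ increase to $1$ and $\ml{A}$ to $\ml{L}_1$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Preliminary remarks}
Fix $t\in\IR$. The two series in~\eqref{e:main} converge absolutely by Lemma~\ref{l:data}(3). Adding a real constant $c$ to $V$ multiplies the overlap and the right-hand side of~\eqref{e:main} by $e^{itc}$. We may therefore suppose that $\int_{\IT^2}V=0$, so that
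$$V=\sum_{k\in\IZ^2\setminus\{0\}}\widehat V_ke_k,\qquad\sum_k|\widehat V_k|<\infty.$$
For $n\geq1$, we use the abbreviation
$$\int_{\Sigma_n}ds:=\int_0^tds_n\int_0^{s_n}ds_{n-1}\cdots\int_0^{s_2}ds_1.$$
Up to a sign when $t<0$, this is the integral over a simplex of volume $|t|^n/n!$. The Riemann--Lebesgue lemma says that the Fourier transform of an integrable function on $\IR^n$ lies in $\ml{C}_0(\IR^n)$. In particular,
\begin{equation}\label{e:RL}
\Phi_n(\omega):=\int_{\Sigma_n}e^{2i\pi s\cdot\omega}ds\quad\text{belongs to }\ml{C}_0(\IR^n).
\end{equation}

\subsection{Expansion of the overlap}
Let $K:=-\delta\Delta/2$. The solutions of~\eqref{e:free} and~\eqref{e:perturbed} at time $t\tau_\hbar^c$ are $e^{-itK}\psi_\hbar$ and $e^{-it(K+V)}\psi_\hbar$. Their overlap is thus $\la\psi_\hbar,M(t)\psi_\hbar\ra$, where $M(t):=e^{it(K+V)}e^{-itK}$. Duhamel's formula reads, in the strong sense,
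$$M(t)=\operatorname{Id}+i\int_0^tM(s)\,e^{isK}Ve^{-isK}ds.$$
We iterate this identity. As $M(s)$ is unitary, the remainder after $n$ steps has norm at most $(|t|\|V\|_\infty)^n/n!$, which tends to $0$. Replacing each $V$ by its Fourier series, we obtain
\begin{equation}\label{e:dyson}
\la u^\eps_\hbar(t\tau^c_\hbar),u_\hbar(t\tau^c_\hbar)\ra=1+\sum_{n\geq1}\ \sum_{\bk\in(\IZ^2\setminus\{0\})^n}i^n\,\widehat V_{k_1}\cdots\widehat V_{k_n}\,A_\hbar(\bk),
\end{equation}
where $\bk=(k_1,\ldots,k_n)$ and
$$A_\hbar(\bk):=\int_{\Sigma_n}\la\psi_\hbar,E_{k_1}(s_1)\cdots E_{k_n}(s_n)\psi_\hbar\ra\,ds,\qquad E_k(s):=e^{isK}e_ke^{-isK}.$$
The operators $E_k(s)$ are unitary, so $|A_\hbar(\bk)|\leq|t|^n/n!$. Hence~\eqref{e:dyson} is dominated term by term, \emph{independently of $\hbar$}, by
\begin{equation}\label{e:majorant}
1+\sum_{n\geq1}\sum_{\bk}|\widehat V_{k_1}\cdots\widehat V_{k_n}|\frac{|t|^n}{n!}=\exp\Big(|t|\sum_k|\widehat V_k|\Big)<\infty.
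\end{equation}

\subsection{Limit of a single term}

\begin{lemm}\label{l:term}
Fix $\bk\in(\IZ^2\setminus\{0\})^n$. If $k_1,\ldots,k_n$ span $\IR^2$, then $A_\hbar(\bk)\to0$. Otherwise they all lie in a unique $\Lambda\in\ml{L}_1$, and
$$A_\hbar(\bk)\longrightarrow\int_{\IT^2\times\IR}\Big(\int_{\Sigma_n}\prod_{j=1}^ne_{k_j}(x+s_j\eta w_\Lambda)\,ds\Big)\bF^0_\Lambda(dx,d\eta).$$
\end{lemm}

\begin{proof}
Since $Ke_m=2\pi^2\delta\|m\|^2e_m$, we have
$$E_k(s)e_m=e^{2i\pi^2\delta s\,k\cdot(k+2m)}e_{m+k}.$$
Put $\ell:=k_1+\cdots+k_n$ and apply this formula $n$ times. The factor $E_{k_j}(s_j)$ acts on the mode $m+k_{j+1}+\cdots+k_n$, so
$$E_{k_1}(s_1)\cdots E_{k_n}(s_n)e_m=e^{i\delta q(s)}\,e^{2i\pi\sum_js_jk_j\cdot(2\pi\delta m)}\,e_{m+\ell},$$
where $q(s):=2\pi^2\sum_js_j\,k_j\cdot(k_j+2k_{j+1}+\cdots+2k_n)$. The function $q$ is bounded on $\Sigma_n$ and depends neither on $m$ nor on $\hbar$. Thus $e^{i\delta q(s)}$ is a scalar factor equal to $1+\ml{O}_{\bk,t}(\delta)$, and integration in $s$ gives
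\begin{equation}\label{e:term}
A_\hbar(\bk)=\la\psi_\hbar,e_\ell\,g(\delta D)\psi_\hbar\ra+\ml{O}_{\bk,t}(\delta),\qquad g(\xi):=\Phi_n(k_1\cdot\xi,\ldots,k_n\cdot\xi).
\end{equation}
The error tends to $0$ because $\eps_\hbar\gg\hbar^2$.

If the $k_j$ span $\IR^2$, the linear map $\xi\mapsto(k_1\cdot\xi,\ldots,k_n\cdot\xi)$ is injective. Then $g\in\ml{C}_0(\IR^2)$ by~\eqref{e:RL}, and $A_\hbar(\bk)\to0$ by Lemma~\ref{l:data}(1).

If the $k_j$ all lie in $\Lambda$, then $\ell\in\Lambda$ and $k_j\cdot\xi=(k_j\cdot w_\Lambda)H_\Lambda(\xi)$. Hence $g=f\circ H_\Lambda$ with $f(\eta):=g(\eta w_\Lambda)$. As $k_1\cdot w_\Lambda\neq0$, we have $f\in\ml{C}_0(\IR)$ by~\eqref{e:RL}. Lemma~\ref{l:data}(2) then gives the stated limit, because
$$e_\ell(x)f(\eta)=\int_{\Sigma_n}\prod_{j=1}^ne_{k_j}(x+s_j\eta w_\Lambda)\,ds.\qedhere$$
\end{proof}

\subsection{Conclusion}
The bound~\eqref{e:majorant} allows us to pass to the limit in each term of~\eqref{e:dyson}, to group the surviving terms according to $\Lambda$, and to sum under the integrals. Since $\sum_{k\in\Lambda\setminus\{0\}}\widehat V_ke_k=\ml{I}_\Lambda(V)$, Lemma~\ref{l:term} shows that the overlap converges to
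$$1+\sum_{\Lambda\in\ml{L}_1}\int_{\IT^2\times\IR}\Big(\sum_{n\geq1}i^n\int_{\Sigma_n}\prod_{j=1}^n\ml{I}_\Lambda(V)(x+s_j\eta w_\Lambda)\,ds\Big)\bF^0_\Lambda(dx,d\eta).$$
For a continuous scalar function $p$, one has $\int_{\Sigma_n}p(s_1)\cdots p(s_n)ds=\frac1{n!}\big(\int_0^tp\big)^n$. The limit is therefore
$$1+\sum_{\Lambda\in\ml{L}_1}\int_{\IT^2\times\IR}\Big(e^{i\int_0^t\ml{I}_\Lambda(V)(x+s\eta w_\Lambda)ds}-1\Big)\bF^0_\Lambda(dx,d\eta).$$
By Lemma~\ref{l:data}(3), the sum can be split in two. This gives~\eqref{e:main} when $\int_{\IT^2}V=0$, and Theorem~\ref{t:main} is proved.\qed

\begin{rema}\label{r:continuous}
As a function of the real potential $V$, the overlap is $|t|$-Lipschitz for the uniform norm, by Duhamel's formula. So is the right-hand side of~\eqref{e:main}, by Lemma~\ref{l:data}(3). Since the measures $\bF^0_\Lambda$ do not depend on $V$, the theorem extends by density to every $V\in\ml{C}^0(\IT^2,\IR)$. The overlap is also $\|V\|_\infty$-Lipschitz in $t$, so the convergence is uniform on bounded intervals of $t$.
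\end{rema}

\appendix

\section{Background on the measures $\bF^0_\Lambda$}\label{a:measures}

The convergence~\eqref{e:measures} is a hypothesis of the theorem, here as in~\cite{RU19}. For completeness, we check that any normalized sequence satisfies it along a subsequence when $\delta\to0$. This is the usual wave packet argument for the positivity of semiclassical measures -- see for instance~\cite{LiPa93}.

Fix $\Lambda\in\ml{L}_1$ and $\varphi\in\ml{C}^\infty_c(\IR,\IR)$ with $\int\varphi^2=1$. Set $\varphi_\eta(y):=\delta^{-1/4}\varphi((y-\eta)/\sqrt\delta)$. By Plancherel's identity,
$$\mu_{\Lambda,\hbar}:=\left|\big((\varphi_\eta\circ H_\Lambda)(\delta D)\psi_\hbar\big)(x)\right|^2dx\,d\eta$$
is a probability measure on $\IT^2\times\IR$. For $k\in\Lambda$ and $f\in\ml{C}^\infty_c(\IR)$, expanding $\psi_\hbar$ in Fourier series gives
$$\int e_k(x)f(\eta)\,d\mu_{\Lambda,\hbar}=\la\psi_\hbar,e_k\,(\tilde f\circ H_\Lambda)(\delta D)\psi_\hbar\ra,$$
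where
$$\tilde f(y):=\int_\IR f(y-\sqrt\delta z)\,\varphi\big(z+2\pi\sqrt\delta H_\Lambda(k)\big)\,\varphi(z)\,dz.$$
The mean value inequality yields $\|\tilde f-f\|_\infty\leq C_\varphi\sqrt\delta\,(1+\|k\|)\|f\|_{\ml{C}^1}$. Apply this to the Fourier coefficients $f=\widehat a_k$ of $a\in\ml{C}^\infty_c(\IT^2\times\IR)$, whose $\ml{C}^1$ norms decay rapidly in $k$. Summing over $k\in\Lambda$, we get
$$\la\bF_{\Lambda,\hbar},a\ra=\int\ml{I}_\Lambda(a)\,d\mu_{\Lambda,\hbar}+\ml{O}_a(\sqrt\delta).$$
As $\ml{I}_\Lambda$ is an average of translations, the main term is the integral of $a$ against a probability measure. Weak-$\star$ compactness and a diagonal extraction over the countable set $\ml{L}_1$ now give~\eqref{e:measures}, with finite positive limits $\bF^0_\Lambda$.

\end{document}
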